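\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\capacity}{\mathsf{cap}}
\newcommand{\sq}{^{\otimes 2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Characteristic Equation for the Capacity of 2-D Runlength-Limited Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a 1-D runlength-limited (RLL) constraint is the root of Shannon's characteristic equation. We find the corresponding equation in two dimensions. Its root equals the capacity of the 2-D $(d,k)$-RLL constraint up to $o(1/d)$ whenever $d$ and $k-d$ tend to infinity, including the case $k=\infty$. More generally, suppose that a sparse 1-D constraint which tolerates small displacements of its 1s is imposed on all rows and columns. We show that the 2-D capacity is then given, up to an explicit error, by a joint spectral radius of matrices of the 1-D constraint.

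The proofs start from an exact count of the arrays with a prescribed number of 1s in each cell of a coarse grid. The Cauchy--Schwarz inequality reduces the count to one dimension, and diagonal stripes attain the resulting bound. The method also shows that the 1s of a typical RLL array condense on a vanishing fraction of its area.
\end{abstract}

\section{Introduction}

A binary one-dimensional (1-D) constraint $S$ consists of the words read along the paths of a finite graph whose edges are labeled $0$ or $1$ (see \cite{MRS}). We assume that $S$ has words of every length, and write $S_M$ for those of length $M$. Let $S\sq_M$ be the set of $M\times M$ arrays all of whose rows and columns belong to $S$. The 1-D and 2-D capacities, in nats, are
\begin{align*}
\capacity(S)&=\lim_{M\to\infty}\frac1M\ln|S_M| ,\\
\capacity(S\sq)&=\lim_{M\to\infty}\frac1{M^2}\ln|S\sq_M| .
\end{align*}
The main example is the runlength-limited constraint $S(d,k)$, in which any two 1s are separated by at least $d$ zeros, and no run of zeros is longer than $k\le\infty$. Put $C_{d,k}=\capacity(S(d,k)\sq)$.

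Let $A_0$ and $A_1$ be the adjacency matrices of the edges labeled $0$ and $1$ in a deterministic presentation of $S$. Then $\capacity(S)$ is the logarithm of the spectral radius of $A_0+A_1$. For $S(d,k)$, it is the root $c$ of Shannon's equation \cite{Shannon},
\begin{equation}\label{eq:shannon}
\sum_{t=d+1}^{k+1}e^{-ct}=1 .
\end{equation}

No such recipe can cover all 2-D constraints, since their capacities need not be computable \cite{HM}. For particular constraints there are upper bounds by transfer matrices \cite{CW,FJ}, and by the concave programs of Tal and Roth \cite{TR}, who set out to carry the 1-D characterization of capacity over to the plane. Lower bounds come from bit stuffing \cite{Halevy} and from tilings \cite{SR}. The numerical methods are practical only for small $d$. Among analytic results, Kato and Zeger \cite{KZ} proved for $k>d\ge1$ that $C_{d,k}=0$ iff $k=d+1$, and also that $C_{d,\infty}\sim(\ln d)/d$. Schwartz and Vardy \cite{SV} found the asymptotics of $C_{0,k}$ and gave an upper bound for general $(d,k)$. The estimate $(\ln d)/d$ holds in one dimension too. The whole effect of the second dimension is of order $1/d$, and to our knowledge it has not been determined.

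We give 2-D counterparts of both 1-D formulas. First, $C_{d,\infty}$ is equal to
\[
2\ln\hat\rho\bigl\{e^{-v^2/2}(A_0+vA_1):v\ge0\bigr\}+O(d^{-4/3}\ln d),
\]
where $\hat\rho$ is the joint spectral radius \cite{RS}. This is a special case of Theorem~\ref{theo:jsr}, which is not restricted to RLL constraints. Second, as $\min(d,k-d)\to\infty$, the capacity $C_{d,k}$ is within $o(1/d)$ of the root $c$ of
\begin{equation}\label{eq:char}
\lambda\bigl(e^{-ct/2}\one_{[d+1,k+1]}(t)\bigr)^2=e
\end{equation}
(Theorem~\ref{theo:main}). Here $\lambda$ is a functional of a function of one real variable, defined in Section~\ref{sec:notation}. Thus the information carried by each 1 is determined up to a vanishing error. Third, the 1s of a typical array are far from evenly spread: nearly all of them lie in large cells that cover only a fraction $O(1/\ln d)$ of the array (Theorem~\ref{theo:condense}).

Some ingredients have precedents. Placing permutation matrices in separated blocks is a familiar way to build RLL arrays (compare \cite{KZ}). Parallel tracks with prescribed joint statistics are used in \cite{TER}. Our basic count resembles the count of graph covers by which Vontobel \cite{Vontobel} characterized the Bethe approximation. Approximations of that family were applied numerically to RLL constraints in \cite{SM}.

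Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:count} contains the basic count. Section~\ref{sec:jsr} derives the joint spectral radius formula. The theorem on (\ref{eq:char}) is stated in Section~\ref{sec:char}, and its two halves are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. In Section~\ref{sec:asymp} we solve the equation in its two extreme regimes.

We note that the results are asymptotic. They give no new numerical bounds for small $d$, and (\ref{eq:char}) is not claimed for bounded $k-d$.

\section{Notation}\label{sec:notation}

\subsection{Weighted words}
For non-negative vectors $z$ and $n$, write $|n|=\sum_j n_j$, $z^n=\prod_j z_j^{n_j}$ and $n!=\prod_j n_j!$, with $0^0=1$. Square roots of vectors are taken entrywise. For a set $T$ of binary words and a vector $z$ of length $L$, let
\[
Z_T(z)=\sum_{x\in T_L}z^x .
\]
For a 1-D constraint $S$, define
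\[
\Gamma(S)=\lim_{M\to\infty}\frac1M\max_{v\in[0,\infty)^M}\bigl(2\ln Z_S(v)-\|v\|_2^2\bigr).
\]
The limit exists by subadditivity. Up to a factor bounded by the number of states, $Z_S(v)$ is the sum of the entries of $\prod_i(A_0+v_iA_1)$. Hence
\[
\Gamma(S)=2\ln\hat\rho\bigl\{e^{-v^2/2}(A_0+vA_1):v\ge0\bigr\}.
\]

\subsection{Blocks and cells}
Fix a positive integer $m$, and cut a word of length $mL$ into $L$ \emph{blocks} of length $m$. If no block has two 1s, the block sums form a binary word of length $L$, called the \emph{outline}. Likewise, cut an $mL\times mL$ array into $m\times m$ \emph{cells}. Its \emph{census} is the $L\times L$ matrix $(n_{I,J})$ listing the number of 1s in each cell.

Write $S\preceq_m S'$ if every word of $S$ of length divisible by $m$ has an outline, and all words with that outline belong to $S'$. For instance, if $2m\le d$, then
\begin{equation}\label{eq:jitter}
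S(d,k)\preceq_m S(d-2m,k+2m).
\end{equation}

\subsection{Kernels}
Let $K\in L^2(\mathbb{R})$ be non-negative. Denote by $\Lambda_N(K)$ the supremum of
\begin{equation}\label{eq:chain}
\int_{\mathbb{R}^N}\prod_{i=1}^N K(x_i-x_{i-1})V_i(x_i)\,dx_1\cdots dx_N
\end{equation}
over all $V_i\ge0$ with $\|V_i\|_2\le1$, where $x_0=0$. Applying Cauchy--Schwarz to $x_N,x_{N-1},\ldots$ in turn gives $\Lambda_N(K)\le\|K\|_2^N$. The supremum does not depend on the value given to $x_0$, so $\Lambda_{N+N'}\le\Lambda_N\Lambda_{N'}$. We may therefore define
\[
\lambda(K)=\lim_{N\to\infty}\Lambda_N(K)^{1/N}=\inf_N\Lambda_N(K)^{1/N}.
\]
Both $\Lambda_N^{1/N}$ and $\lambda$ are monotone in $K$, homogeneous of degree one, and unchanged when $K$ is translated. Replacing $K(t)$ by $K(t/\sigma)$ multiplies them by $\sqrt\sigma$.

For $0\le a<b\le\infty$ and $c>0$, put
\[
K_c^{a,b}(t)=e^{-ct/2}\one_{[a,b]}(t).
\]
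The \emph{width} of this kernel is $\min(b-a,1/c)$.

\section{A preliminary count}\label{sec:count}

In this section, $T$ is a set of binary words that is closed under taking subwords and has words of every length. Let $\cA_L$ be the set of $mL\times mL$ arrays in which each row and each column has an outline in $T_L$. For $n\in\{0,\ldots,m\}^L$, let $\mu(n)=\mu_T(n)$ be the number of ordered $m$-tuples of words of $T_L$ with sum $n$. Equivalently,
\begin{equation}\label{eq:gen}
Z_T(z)^m=\sum_n\mu(n)z^n .
\end{equation}

\begin{lemm}\label{lemm:count}
The number of arrays in $\cA_L$ with census $(n_{I,J})$ is
\[
\prod_I\mu(n_{I,\cdot})\;\prod_J\mu(n_{\cdot,J})\;\prod_{I,J}n_{I,J}! \; .
\]
\end{lemm}
\begin{IEEEproof}
The first two products count the choices of outlines for all rows and all columns. These choices single out $n_{I,J}$ rows and $n_{I,J}$ columns of cell $(I,J)$, each of which must have exactly one 1 in that cell. Placing the 1s amounts to matching those rows with those columns, independently in each cell.
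\end{IEEEproof}

The next two lemmas bound this count from both sides by the same one-dimensional expression, $\mu(n)^2n!$.

\begin{lemm}\label{lemm:cs}
For every function $\omega:\{0,\ldots,m\}\to[0,\infty)$,
\[
\sum_{X\in\cA_L}\prod_{I,J}\omega(n_{I,J}(X))\le\Bigl(\sum_n\mu(n)^2\,n!\prod_j\omega(n_j)\Bigr)^{L}.
\]
\end{lemm}
\begin{IEEEproof}
Sum over censuses using Lemma~\ref{lemm:count}. Attach a square root of each factor $n_{I,J}!\,\omega(n_{I,J})$ to the row product and another to the column product, and apply Cauchy--Schwarz. One sum of squares factors over the rows of the census and the other over its columns. Each of them equals the right-hand side.
\end{IEEEproof}

\begin{lemm}\label{lemm:stripes}
Let $f(n)=\ln(\mu(n)^2n!)$, and let
\[
\varphi=\limsup_{L'\to\infty}\frac1{L'}\max_{n\in\{0,\ldots,m\}^{L'}}f(n).
\]
Then $\ln|\cA_L|\ge\varphi L^2$ for every $L$.
\end{lemm}
\begin{IEEEproof}
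Fix $L$. Implied constants in this proof depend only on $L$ and $m$. Take $n$ of length $L'\ge2L$ with $\mu(n)>0$, and let $n^{(i)}=(n_i,\ldots,n_{i+L-1})$ denote its windows. Each window has $0\le f(n^{(i)})=O(1)$.

Since $T$ is closed under subwords, $f$ is subadditive under concatenation. The windows with $i$ in one residue class modulo $L$ tile $n$, apart from fewer than $2L$ entries. Summing over the classes gives
\[
\sum_i f(n^{(i)})\ge Lf(n)-O(1).
\]
Group the indexes $i$ into at most $L'/L$ runs of $L$ consecutive values, discarding fewer than $L$ of them. Some run, starting at $i_0$ say, satisfies
\[
\sum_{I=0}^{L-1}f(n^{(i_0+I)})\ge\frac{L^2f(n)-O(1)}{L'} .
\]
Now consider the census $n_{I,J}=n_{i_0+I+J}$, where $0\le I,J<L$. Its $I$th row and $I$th column both equal $n^{(i_0+I)}$. By Lemma~\ref{lemm:count}, the left-hand side above is the logarithm of the number of arrays with this census. Maximize over $n$ and let $L'\to\infty$.
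\end{IEEEproof}

\textbf{Example:} Let $n_{I,J}=m$ when $q$ divides $I+J$, and $n_{I,J}=0$ otherwise. Thus every $q$th diagonal of cells holds arbitrary permutation matrices. For $q=\lceil\ln d\rceil$ and $m=\lceil d/(q-1)\rceil$, these arrays satisfy the $(d,\infty)$ constraint and have rate $(\ln d-\ln\ln d-2+o(1))/d$. We will see that a better profile across the stripes attains the capacity.

Good profiles will be obtained from weights as follows.

\begin{lemm}\label{lemm:coef}
Let $\cP$ be a set of words of length $P$ whose 1s all lie in a common set of $\sigma$ positions. For every $y\in[0,\infty)^P$ there is an $n$ such that
\[
\mu_\cP(n)^2\,n!\ge(m+1)^{-2\sigma}\Bigl(Z_\cP(\sqrt{my})^2e^{-|y|}\Bigr)^m .
\]
\end{lemm}
\begin{IEEEproof}
The expansion (\ref{eq:gen}) of $Z_\cP(\sqrt{my})^m$ has at most $(m+1)^\sigma$ nonzero terms. Take the largest, square it, and use $n_j!\ge(my_j)^{n_j}e^{-my_j}$.
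\end{IEEEproof}

\section{Capacity as a joint spectral radius}\label{sec:jsr}

\begin{theo}\label{theo:jsr}
Let $S\preceq_m S'$ be binary 1-D constraints, and put $\eta_m=(2+2\ln(m+1))/m^2$. Then
\begin{align*}
\capacity(S\sq)&\le\Gamma(S')+\eta_m ,\\
\capacity((S')\sq)&\ge\Gamma(S)-\eta_m .
\end{align*}
\end{theo}
\begin{IEEEproof}
Let $T$ be the set of outlines of words of $S$. Then
\[
S\sq_{mL}\subseteq\cA_L\subseteq(S')\sq_{mL}.
\]

Given $n\in\{0,\ldots,m\}^L$, let $v$ be the vector of length $mL$ that equals $\sqrt{n_j}/m$ throughout block $j$. Then $\|v\|_2^2=|n|/m$ and $Z_T(\sqrt n)\le Z_{S'}(v)$. By (\ref{eq:gen}), we have $\mu(n)^2n^n\le Z_T(\sqrt n)^{2m}$. Stirling's bound gives
\begin{equation}\label{eq:stirling}
t!\le3m\,(t/e)^t,\qquad 0\le t\le m .
\end{equation}
Therefore
\[
\mu(n)^2n!\le(3m)^L\bigl(Z_{S'}(v)^2e^{-\|v\|_2^2}\bigr)^m .
\]
There are $(m+1)^L$ vectors $n$. Apply Lemma~\ref{lemm:cs} with $\omega=1$, take logarithms, divide by $(mL)^2$, and let $L\to\infty$. This proves the first inequality.

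Conversely, given $v$ of length $mL'$, let $y_j$ be the sum of the squares of its entries in block $j$. The entries in that block sum to at most $\sqrt{my_j}$, so $Z_S(v)\le Z_T(\sqrt{my})$. Lemma~\ref{lemm:coef} with $\cP=T_{L'}$ yields $\varphi\ge m^2\Gamma(S)-2\ln(m+1)$. The second inequality now follows from Lemma~\ref{lemm:stripes}.
\end{IEEEproof}

\begin{coro}
As $d\to\infty$,
\[
C_{d,\infty}=\Gamma(S(d,\infty))+O(d^{-4/3}\ln d).
\]
\end{coro}
\begin{IEEEproof}
Write $\Gamma_d=\Gamma(S(d,\infty))$. By (\ref{eq:jitter}) and Theorem~\ref{theo:jsr},
\[
\Gamma_{d+2m}-\eta_m\le C_{d,\infty}\le\Gamma_{d-2m}+\eta_m .
\]
For $d'\ge d$, put $\sigma=(d'+1)/(d+1)$. Move the weight $v_i$ to position $\lfloor\sigma i\rfloor$, and give weight zero to the remaining positions. Distances of at least $d+1$ become distances of at least $d'+1$, so $\sigma\Gamma_{d'}\ge\Gamma_d$. That is, $(d+1)\Gamma_d$ is non-decreasing in $d$.

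Next, $Z_S(v)^2\le|S_M|\prod_i(1+v_i^2)\le|S_M|e^{\|v\|_2^2}$. Hence
\[
0\le\Gamma_d\le\capacity(S(d,\infty))=O((\ln d)/d).
\]
Together these facts give $|C_{d,\infty}-\Gamma_d|=O(md^{-2}\ln d)+\eta_m$ for $m\le d/4$. Choose $m=\lceil d^{2/3}\rceil$.
\end{IEEEproof}

\section{The characteristic equation}\label{sec:char}

We need some estimates on $\lambda$ that are uniform over our kernels. They are proved in the Appendix.

\begin{lemm}\label{lemm:kernel}
Let $K=K_c^{a,b}$ have width $w$, and let $N\ge1$.

(i) $\frac13e^{-ca/2}\sqrt w\le\lambda(K)\le\|K\|_2\le e^{-ca/2}\sqrt w$.

(ii) For some admissible $V_1,\ldots,V_N$, the region $x_N\le N(a+10w)$ contributes at least $\Lambda_N(K)/4$ to (\ref{eq:chain}).

(iii) $\Lambda_N(K)\le3000N^2\lambda(K)^N$.
\end{lemm}

For $0<\tau\le\infty$, define $\Phi(\tau)=\lambda(K_1^{0,\tau})^2$. Translation and scaling give
\begin{equation}\label{eq:scaling}
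\lambda(K_c^{a,b})^2=e^{-ca}\,\Phi\bigl(c(b-a)\bigr)/c .
\end{equation}
For $\sigma\ge1$ we have $K_1^{0,\tau}(t)\le K_1^{0,\sigma\tau}(t)\le K_1^{0,\tau}(t/\sigma)$, and so
\begin{equation}\label{eq:slow}
\Phi(\tau)\le\Phi(\sigma\tau)\le\sigma\Phi(\tau).
\end{equation}

From now on, let
\[
a=d+1,\qquad b=k+1,\qquad\Delta=k-d .
\]
Equation (\ref{eq:char}) then reads $e^{-ca}\Phi(c\Delta)/c=e$. By (\ref{eq:slow}), its left-hand side is continuous in $c$ and decreases strictly to zero. By Lemma~\ref{lemm:kernel}(i), it exceeds $e$ for small $c$ if $\Delta\ge25$. In that case there is a unique positive root, which we denote by $c_*=c_*(d,k)$.

\begin{theo}\label{theo:main}
As $\min(d,k-d)\to\infty$, with $k=\infty$ allowed,
\[
C_{d,k}=c_*(d,k)+o(1/d).
\]
\end{theo}

In the proof, $o(\cdot)$ and the word ``eventually'' refer to this limit. The array size always tends to infinity first. Set
\[
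w=\min(\Delta,1/c_*),\qquad m=\lceil w^{0.9}\rceil .
\]
Lemma~\ref{lemm:kernel}(i) gives $e\le we^{-c_*a}\le9e$. If $w$ stayed bounded along some sequence, we would have $c_*a=a/w\to\infty$, which contradicts this. Since also $w/a\le1/(c_*a)$, we get
\begin{equation}\label{eq:scales}
w\to\infty,\quad c_*a=\ln w+O(1),\quad w=O(d/\ln d).
\end{equation}

Now fix a real number $s$. Let $c=c_*+s/a$, and let $(a',b')$ be either $(a+2m,b-2m)$ or $(a-2m,b+2m)$. Then $c/c_*\to1$, $cm\to0$ and $m/\Delta\to0$. By (\ref{eq:scaling}) and (\ref{eq:slow}), the kernel $K_c^{a',b'}$ and its width $w'$ satisfy
\begin{equation}\label{eq:perturb}
\lambda(K_c^{a',b'})^2\to e^{1-s},\qquad w'/w\to1 .
\end{equation}

\section{A lower bound on $C_{d,k}$}\label{sec:lower}

\begin{lemm}\label{lemm:lower}
For every $\epsilon>0$, eventually $C_{d,k}\ge c_*-\epsilon/a$.
\end{lemm}
\begin{IEEEproof}
Let $T$ consist of the words in which consecutive 1s are at a distance in $[a/m+1,\,b/m-1]$, and no run of zeros is longer than $b/m-2$. Every word with an outline in $T$ belongs to $S(d,k)$. Put $c=c_*-\epsilon/a$. By Lemma~\ref{lemm:stripes}, it is enough to prove that $\varphi\ge cm^2$.

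Take $K=K_c^{a',b'}$ with $(a',b')=(a+2m,b-2m)$. By (\ref{eq:perturb}), eventually $\lambda(K)^2\ge e^{1+\epsilon/2}$. Let $N=\lceil w^{0.1}\rceil$, and choose $V_1,\ldots,V_N$ as in Lemma~\ref{lemm:kernel}(ii). Consider the points of the region given there at which the integrand is positive. At such a point $x_i-ia'$ is non-decreasing in $i$, so
\[
x_i\in[ia',\,ia'+10Nw'].
\]
Each of these intervals meets at most $Q=O(w^{0.2})$ of the blocks $[jm,(j+1)m)$. Hence, for some $P$, the points with $x_N$ in block $P$ contribute at least $\lambda(K)^N/(4Q)$ to (\ref{eq:chain}).

For each such point, form the word on positions $1,\ldots,P$ that has its 1s at $j_i=\lfloor x_i/m\rfloor$, $1\le i\le N$. Let $\cP$ be the set of these words. Their 1s lie in a common set of at most $NQ$ positions. With $j_0=0$, we have $j_N=P$ and
\[
a+m\le m(j_i-j_{i-1})\le b-m .
\]
So every concatenation of words of $\cP$ belongs to $T$.

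Let $y_j$ be the integral of $\sum_iV_i^2$ over block $j$, for $1\le j\le P$. Then $|y|\le N$, and the integral of any $V_i$ over block $j$ is at most $\sqrt{my_j}$. At our points, the product of the kernels is $e^{-cx_N/2}\le e^{-cmP/2}$. It follows that
\[
Z_\cP(\sqrt{my})\ge e^{cmP/2}\lambda(K)^N/(4Q).
\]
Lemma~\ref{lemm:coef} now supplies a vector $n$ with
\begin{multline*}
\ln\bigl(\mu_\cP(n)^2n!\bigr)\ge cm^2P+m\bigl(\epsilon N/2-2\ln(4Q)\bigr)\\
-2NQ\ln(m+1).
\end{multline*}
Eventually the right-hand side is at least $cm^2P$. The concatenation of $r$ copies of $n$ then has $f\ge rcm^2P$, for every $r$. Thus $\varphi\ge cm^2$.
\end{IEEEproof}

\section{An upper bound on $C_{d,k}$}\label{sec:upper}

We prove a weighted bound, which will also tell us where the 1s are. Given $\delta\in(0,1)$, call a cell \emph{dense} if it has more than $\delta m^2/w$ ones. Let $D_\delta(X)$ be the number of 1s of the array $X$ that lie in dense cells. Throughout this section, $S=S(d,k)$ and $M=mL$.

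For the next two lemmas, fix real numbers $s$ and $\alpha\in(0,1]$ with $\alpha<e^s$. Put $c=c_*+s/a$ and $K=K_c^{a',b'}$, where $(a',b')=(a-2m,b+2m)$. For a bounded measurable $V\ge0$, let $\cQ$ be the operator on $L^\infty(\mathbb{R})$ given by $(\cQ g)(x)=\int\cQ(x,x')g(x')\,dx'$, where
\[
\cQ(x,x')=K(x'-x)\Bigl(\sqrt\alpha\,V(x')+\sqrt{\delta/w}\Bigr)e^{-\frac12\int_x^{x'}V^2}.
\]

\begin{lemm}\label{lemm:operator}
There exist $\delta\in(0,1)$ and a constant, both depending only on $s$ and $\alpha$, such that eventually $\|\cQ^r\|$ is at most that constant for all $r\ge0$ and all $V$.
\end{lemm}
\begin{IEEEproof}
For every $u$,
\begin{equation}\label{eq:unit}
\int_u^\infty V(x')^2e^{-\int_u^{x'}V^2}dx'\le1 .
\end{equation}
By (\ref{eq:perturb}) and Lemma~\ref{lemm:kernel}(i), there is a constant $\xi=\xi(s)$ such that eventually
\[
\|K\|_2\le e^{-ca'/2}\sqrt{w'}\le\xi .
\]

Let $B\ge1$ be a constant, and let $K_1$ be the restriction of $K$ to $[a',a'+Bw']$. Define $\cQ_1$ in the same way as $\cQ$, but with $K_1$ in place of $K$ and without the term $\sqrt{\delta/w}$. Direct integration gives $\|K-K_1\|_2\le\xi e^{-B/2}$ and $\|K\|_1\le2\xi\sqrt{w'}$. By Cauchy--Schwarz and (\ref{eq:unit}), eventually
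\[
\|\cQ_1\|\le\xi,\qquad\|\cQ-\cQ_1\|\le\gamma:=\xi\bigl(e^{-B/2}+3\sqrt\delta\bigr).
\]

Fix $N\ge2$, and write $(\cQ_1^N1)(x_0)$ as an integral over $x_1,\ldots,x_N$. The variable $x_i$ is confined to
\[
I_i=x_0+[ia',\,i(a'+Bw')].
\]
Since $w'=o(a')$, these $N$ intervals are eventually disjoint. Let $t_i$ be the $L^2$ norm of $V$ on $I_i$, and let $u$ be the left endpoint of $I_N$. The exponential factors involving $V$ multiply to
\[
e^{-\frac12\int_{x_0}^{x_N}V^2}\le e^{-\frac12\int_u^{x_N}V^2}\prod_{i<N}e^{-t_i^2/2}.
\]
By (\ref{eq:unit}), integration over $x_N$ contributes at most $\xi$. The integral over the other variables is at most
\[
\alpha^{(N-1)/2}\Lambda_{N-1}(K)\prod_{i<N}t_ie^{-t_i^2/2}.
\]
Using $te^{-t^2/2}\le e^{-1/2}$ and Lemma~\ref{lemm:kernel}(iii), we obtain
\[
\|\cQ_1^N\|\le3000\,\xi N^2\bigl(\alpha\lambda(K)^2/e\bigr)^{(N-1)/2}.
\]

By (\ref{eq:perturb}), $\alpha\lambda(K)^2/e\to\alpha e^{-s}<1$. Choose $N$ so that the last bound is eventually at most $1/2$; this choice does not involve $B$ or $\delta$. Then choose $B$ and $\delta$ so that $(\xi+\gamma)^N-\xi^N\le1/2$. Eventually $\|\cQ^N\|\le1$ and $\|\cQ\|\le\xi+\gamma$, which bounds all the powers.
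\end{IEEEproof}

\begin{lemm}\label{lemm:upper}
With $\delta$ as in Lemma~\ref{lemm:operator},
\[
\limsup_{L\to\infty}\frac1{M^2}\ln\sum_{X\in S\sq_M}\alpha^{D_\delta(X)}\le c_*+\frac{s+o(1)}a .
\]
\end{lemm}
\begin{IEEEproof}
Let $T$ be the set of outlines of words of $S$. Put $\theta=\delta m/w$, and let $\omega(t)=\alpha^t$ for $t>\theta m$ and $\omega(t)=1$ otherwise. By Lemma~\ref{lemm:cs}, the sum in the statement is at most $U^L$, where
\[
U=\sum_n\mu(n)^2\prod_jn_j!\,\omega(n_j).
\]

For large $M$, a word of $T_L$ has at most $R=2M/a$ ones. Also,
\[
\sum_{t=a}^be^{-c_*t}\le(w+1)e^{-c_*a}=O(1).
\]
By (\ref{eq:shannon}) and (\ref{eq:scales}), this gives $\capacity(S)=O((\ln w)/a)$. Thus $\ln|T_L|=O(R\ln w)$ for large $M$.

When $\Delta$ is small compared with $d$, there are too many vectors $n$ to treat separately. So we first group them by sampling. Let $\ell=\lceil\sqrt w\rceil$. For $n$ with $\mu(n)>0$, fix $m$ words of $T_L$ with sum $n$, and draw $\ell$ of them uniformly and independently. Set $h_j=n_j$ if $n_j>\theta m$ and some drawn word has a 1 at $j$. Otherwise set $h_j=0$. Call $j$ \emph{missed} if $n_j>\theta m$ and $h_j=0$.

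Each $j$ is missed with probability at most $e^{-\theta\ell}$, and $|n|\le mR$. We can therefore fix an outcome $h=h(n)$ for which
\[
\sum_{j\text{ missed}}n_j\le e^{-\theta\ell}mR .
\]
The vector $h$ has at most $\ell R$ nonzero entries. The number of vectors $h$ that can arise is at most
\[
|T_L|^\ell(m+1)^{\ell R}=e^{O(\ell R\ln w)}=e^{o(mR)}.
\]

Put $z_j=\sqrt{\alpha h_j}+\sqrt{\theta m}$. By (\ref{eq:stirling}) and $t!\le t^t$,
\[
n_j!\,\omega(n_j)\le z_j^{2n_j}\cdot
\begin{cases}
3m\,e^{-h_j}&\text{if }h_j>0,\\
1&\text{if }n_j\le\theta m,\\
\theta^{-n_j}&\text{if $j$ is missed.}
\end{cases}
\]
Since $\theta\ell\ge\delta w^{0.4}$, all the factors $3m$ and $\theta^{-n_j}$ multiply to $e^{o(mR)}$. Moreover, for a fixed $z$, (\ref{eq:gen}) gives $\sum_n\mu(n)^2z^{2n}\le Z_T(z)^{2m}$. Hence
\begin{equation}\label{eq:U}
U\le e^{o(mR)}\max_h\,e^{-|h|}Z_T(z)^{2m}.
\end{equation}

Fix $h$. Let $V=\sqrt{h_j}/m$ on the block $[jm,(j+1)m)$, for $0\le j<L$, and let $V=0$ elsewhere. Then $\int V^2=|h|/m$. The function $W=\sqrt\alpha\,V+\sqrt{\delta/w}$ is at most $2$, and its integral over block $j$ is $z_j$.

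Consider a word of $T_L$ with 1s at $j_1<\cdots<j_r$. Its weight in $Z_T(z)$ is the integral of $\prod_iW(x_i)$, with $x_i$ ranging over block $j_i$. At all such points $x_i-x_{i-1}\in[a',b']$, and so
\[
\prod_{i=2}^rK(x_i-x_{i-1})=e^{-c(x_r-x_1)/2}\ge e^{-cM/2}.
\]
Different words with $r$ ones give disjoint domains of integration. By Lemma~\ref{lemm:operator},
\begin{align*}
Z_T(z)e^{-\frac12\int V^2}
&\le1+e^{cM/2}\sum_{1\le r\le R}\int_0^MW\cdot\cQ^{r-1}1\\
&=O(M^2)\,e^{cM/2}.
\end{align*}
Substituting in (\ref{eq:U}) gives
\[
\ln U^L\le cM^2+o(M^2/a)+O(M\ln M),
\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
Fix $\epsilon>0$. Lemma~\ref{lemm:upper} with $\alpha=1$ and $s=\epsilon$ gives $C_{d,k}\le c_*+(\epsilon+o(1))/a$. Lemma~\ref{lemm:lower} gives the matching lower bound.
\end{IEEEproof}

A second choice of weight describes the typical array.

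\begin{theo}\label{theo:condense}
For every $\epsilon\in(0,1)$ there is a $\delta>0$ with the following property. If $\min(d,k-d)$ is large enough, then the fraction of arrays $X\in S\sq_M$ that satisfy
\[
D_\delta(X)\ge(1-\epsilon)M^2/(d+1)
\]
tends to $1$ as $M\to\infty$ through multiples of $m$.
\end{theo}
\begin{IEEEproof}
Apply Lemma~\ref{lemm:upper} with $\alpha=1/e$ and $s=-1+\epsilon/2$. Each array that violates the inequality has weight at least $e^{-(1-\epsilon)M^2/a}$. The growth rate of the number of such arrays is therefore at most $c_*-(\epsilon/2-o(1))/a$. By Theorem~\ref{theo:main}, this is eventually smaller than $C_{d,k}$.
\end{IEEEproof}

No array has more than $M\lceil M/a\rceil$ ones. Thus a typical array has nearly the largest possible number of 1s, and nearly all of them lie in dense cells. These cells have density above $\delta/w$. By (\ref{eq:scales}), they cover a fraction $O(w/(\delta a))=O(1/\ln d)$ of the array, for fixed $\epsilon$.

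\section{Asymptotic analysis}\label{sec:asymp}

The two extreme regimes are governed by the constants
\[
\phi_\infty=\lambda(e^{-t/2}\one_{[0,\infty)})^2,\qquad\phi_0=\lambda(\one_{[0,1]})^2 .
\]

\begin{coro}\label{coro:regimes}
Let $\min(d,\Delta)\to\infty$. If $\Delta(\ln d)/d\to\infty$, and in particular if $k=\infty$, then
\[
C_{d,k}=\frac{\ln d-\ln\ln d-(1-\ln\phi_\infty)+o(1)}d .
\]
If $\Delta(\ln d)/d\to0$, then
\[
C_{d,k}=\frac{\ln\Delta-(1-\ln\phi_0)+o(1)}d .
\]
\end{coro}
\begin{IEEEproof}
By monotone convergence, $\Lambda_N(K_1^{0,\tau})$ increases to $\Lambda_N(K_1^{0,\infty})$ as $\tau\to\infty$. Lemma~\ref{lemm:kernel}(iii) then shows that $\Phi(\tau)\to\phi_\infty$. Also, $e^{-\tau}\tau\phi_0\le\Phi(\tau)\le\tau\phi_0$.

In the first case, (\ref{eq:scales}) gives $c_*\sim(\ln d)/d$, so $c_*\Delta\to\infty$. The characteristic equation becomes $c_*a+\ln c_*=\ln\phi_\infty-1+o(1)$. In the second case $c_*\Delta\to0$, and the equation becomes $c_*a=\ln\Delta+\ln\phi_0-1+o(1)$. Now apply Theorem~\ref{theo:main}.
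\end{IEEEproof}

By (\ref{eq:shannon}), the 1-D capacities have the same expansions without the terms $1-\ln\phi$. These terms are thus the loss, in nats per 1, caused by constraining the columns as well as the rows. We have no closed form for the two constants, but they can be enclosed without machine computation. Table~\ref{tbl} lists the outcome.

\begin{table}[t]
\caption{Limiting loss $d\cdot(\capacity(S(d,k))-C_{d,k})$, in nats.}
\label{tbl}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Regime&Loss&At least&At most\\
\hline\hline
$k-d\gg d/\ln d$&$1-\ln\phi_\infty$&1.451&1.516\\
\hline
$1\ll k-d\ll d/\ln d$&$1-\ln\phi_0$&1.261&1.379\\
\hline
\end{tabular}
\end{table}

\begin{lemm}
We have
\[
0.597<\phi_\infty\le\frac2\pi,\qquad0.685<\phi_0\le\frac4{3\sqrt3}.
\]
\end{lemm}
\begin{IEEEproof}
Let $\nu(K)$ be the norm of convolution by $K$ as a map from $L^{4/3}$ to $L^4$. Since $\|Vg\|_{4/3}\le\|V\|_2\|g\|_4$, the inequalities of H\"older and Young give
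\[
\Lambda_N(K)\le\|K\|_4\,\nu(K)^{N-2}\,\|K\|_{4/3}.
\]
Hence $\lambda\le\nu$ for both of our kernels.

The sharp Young inequality \cite{Beckner} states that $\nu(K)^2\le\frac4{3\sqrt3}\|K\|_2^2$, and this bounds $\phi_0$. Bliss's inequality \cite{Bliss} states that for $g\ge0$,
\[
\int_0^\infty\Bigl(\int_0^xg\Bigr)^4\frac{dx}{x^2}\le\frac{16}{\pi^2}\Bigl(\int_0^\infty g^{4/3}\Bigr)^3 .
\]
Written for the function $t\mapsto e^{3t/4}g(e^t)$, it says that $\nu(e^{-t/4}\one_{[0,\infty)})^2\le4/\pi$. Scaling gives $\phi_\infty\le2/\pi$.

For the lower bound on $\phi_0$, take $K=\one_{[-1/2,1/2]}$. Let $g$ be proportional to $e^{-8t^2}$, with $\|g\|_{4/3}=1$, and put $V=g^{2/3}$. Then $\|V\|_2=1$, and the operator $\cK u=\sqrt V\,(K*(\sqrt Vu))$ is self-adjoint on $L^2$. For even $N$,
\[
\langle V,\cK V\rangle^N\le\langle V,\cK^NV\rangle\le\|g\|_1\|g\|_2\,\Lambda_N(K).
\]
Since $\langle V,\cK V\rangle=\langle g,K*g\rangle$, a Gaussian integration yields
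\[
\phi_0\ge\langle g,K*g\rangle^2=\frac{\sqrt{2\pi}}4\Bigl(\frac43\Bigr)^{3/2}\mathrm{erf}(1)^2>0.685 .
\]

For $\phi_\infty$, we use the maxentropic ordered coupling of \cite{BDDF}, and verify what is needed. Let $F(t)=1/(1+e^{-t})$, a distribution function with differential entropy $2$, and put
\[
r(t)=\frac{F'(t-3)}{F(t)-F(t-3)}=\frac{1-F(t-3)}{(e^3-1)(1-F(t))}.
\]
Draw $Y_0$ from $F$. Let $Y_{i+1}$ be the first point after $Y_i$ of an independent Poisson process with intensity $r(t-3i)$.

The function $p(t)=\mathrm{Prob}(Y_0\le t<Y_1)$ solves $p'=F'-rp$ with $p(-\infty)=0$. So $p(t)=F(t)-F(t-3)$, and $Y_1$ has density $r(t)p(t)=F'(t-3)$. By induction, $Y_i$ has density $F'(t-3i)$. The differential entropy of $Y_{i+1}$ given $Y_i$ is
\[
H=1-\mathrm{E}\ln r(Y_1)=2+\ln(e^3-1)-\frac{3e^3}{e^3-1}>1.7917 .
\]
Take $K(t)=e^{-t/6}\one_{[0,\infty)}$ and $V_i(t)=\sqrt{F'(t-3i)}$. Then $\mathrm{E}\ln K(Y_i-Y_{i-1})=-1/2$ and $\mathrm{E}\ln V_i(Y_i)=-1$. Average (\ref{eq:chain}) over $x_0$ drawn from $F$, and apply Jensen's inequality with respect to the law of the chain. This gives $\ln\Lambda_N(K)\ge N(H-3/2)$. Finally, $\lambda(K)^2=3\phi_\infty$, so $\phi_\infty\ge e^{2H-3}/3>0.597$.
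\end{IEEEproof}

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lemm:kernel}]
We have $K(a+wt)=e^{-ca/2}\kappa(t)$, where
\[
\kappa(t)=e^{-\beta t/2}\one_{[0,\tau]}(t),\quad\beta=cw,\quad\tau=(b-a)/w .
\]
Here $\beta\le1\le\tau$, and at least one of the two is an equality. By translation, scaling and homogeneity, it suffices to treat $\kappa$, for which $a=0$ and $w=1$. Note that $\kappa\le1$ everywhere and $\kappa\ge e^{-1/2}$ on $[0,1]$.

(i) We have $\|\kappa\|_2^2\le\min(\tau,1/\beta)=1$. For the lower bound, let $V_i$ equal $\sqrt2$ on $[(i-1)/2,\,i/2]$ and vanish elsewhere. All increments $x_i-x_{i-1}$ then lie in $[0,1]$, so
\[
\Lambda_N(\kappa)\ge(2e)^{-N/2}\ge3^{-N}.
\]

(ii) Choose $V_1,\ldots,V_N$ for which (\ref{eq:chain}) is at least $\frac34\Lambda_N(\kappa)$. If $\tau=1$, the region $x_N>10N$ contributes nothing. Otherwise $\beta=1$. On that region, insert the factor $e^{(x_N-10N)/4}\ge1$, and distribute $e^{x_N/4}$ among the increments. The region then contributes at most
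\[
e^{-5N/2}\|e^{t/4}\kappa\|_2^N\le(\sqrt2\,e^{-5/2})^N\le6^{-N}\le\tfrac12\Lambda_N(\kappa).
\]

(iii) Keep the functions from (ii), and cut $[0,10N]$ into $20N$ intervals of length $1/2$. There are two of these intervals, $J$ and $J'$, such that the points with $x_1\in J$ and $x_N\in J'$ contribute at least $\Lambda_N(\kappa)/(1600N^2)$. Restrict $V_1$ to $J$ and $V_N$ to $J'$. Since $\kappa\le1$,
\[
\int V_1(x_1)\prod_{i=2}^N\kappa(x_i-x_{i-1})V_i(x_i)\,dx\ge\frac{\Lambda_N(\kappa)}{1600N^2}.
\]
Now repeat the list $V_1,\ldots,V_N$ many times. Translate the first copy so that its $J$ starts at $0$. Translate each later copy so that its $J$ starts where the $J'$ of the previous copy ends. Every factor $\kappa$ leading into a copy is then at least $e^{-1/2}$. Consequently,
\[
\lambda(\kappa)^N\ge e^{-1/2}\Lambda_N(\kappa)/(1600N^2),
\]
and $1600\sqrt e<3000$.
\end{IEEEproof}

\end{document}
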